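\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}
\def\zz{\mathbb{Z}}
\def\qq{\mathbb{Q}}
\def\rr{\mathbb{R}}
\def\cc{\mathbb{C}}
\def\hh{\mathbb{H}}
\def\af{\mathbb{A}_f}
\def\ii{\mathrm{i}}
\def\db{\overline{\partial}}
\def\gen{\mathrm{gen}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Extending theta functions from the theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Jong showed that the bordered hessian of the Riemann theta function in
dimension $n$ defines, along the theta divisor, a theta function $\eta$ of
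order $n+1$ and weight $(n+5)/2$. We prove that $\eta$ is the restriction of a
holomorphic Jacobi form of this order and weight if and only if $n\leq 8$. The
obstruction is the difference between the theta series of the root lattice
$\mathsf{A}_{n-1}$ and its mean over the genus. For $n\geq 2$, every other
polynomial in the derivatives of the theta function that transforms well on the
theta divisor for formal reasons does extend, and has order at least $2n+1$.
\end{abstract}

\maketitle

\thispagestyle{empty}

Differentiating the Riemann theta function spoils its transformation law, but
some of the error terms disappear on the theta divisor. De Jong \cite{dj} used
this to build from the first and second derivatives a theta function $\eta$ on
the divisor, of order $n+1$ and weight $(n+5)/2$ in dimension $n$, whose zeroes
are the ramification points of the Gauss map. The function also occurs in the
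work of Grushevsky and Salvati Manni on singular theta divisors \cite{gsm}, and
it has become a tool in Arakelov theory \cite{dj2} \cite{wilms}. These papers
use its transformation law only along the divisor. One may ask whether the
restriction to the divisor can be removed, that is, whether $\eta$ comes from a
Jacobi form on the whole universal abelian variety. The closest result that we
know is due to Grushevsky, Ibukiyama, Mondello and Salvati Manni \cite{gims}.
For a Siegel modular form $F$ of weight at least $n/2$ they extend $\det(dF)$
from the zero locus of $F$ to a Siegel modular form, by means of a differential
operator.

We show that for $\eta$ the answer depends on the dimension: an extension exists
for $n\leq 8$, and for $n\geq 9$ there is none at any level. The reason is that
$\zz^n$ is the only odd positive definite unimodular lattice of rank $n$
precisely when $n\leq 8$. The extension involves an analogue of weight $(n+3)/2$
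of the elliptic Eisenstein series $E_2$. Non-holomorphic Eisenstein series of
this weight go back to Shimura \cite{shi} and Weissauer \cite{wei}; see
Horinaga \cite{hor} for the representations that such forms generate. We also
treat polynomials in derivatives of arbitrary order, and find that among those
obeying a formal transformation law $\eta$ is the only one that is ever
obstructed. At the end we write down the extension in dimension two.

\section{Definitions and main theorem} \label{mainthm}

Let $\hh_n$ be the Siegel upper half space, write $Y=\mathrm{Im}\,\tau$ for
$\tau$ in $\hh_n$, and let
\[ \theta(z,\tau)=\sum_{m\in\zz^n} q_m \, , \qquad
q_m=e^{\pi\ii\,{}^tm\tau m+2\pi\ii\,{}^tmz} \, . \]
The theta group $\Gamma_{1,2}$ consists of those
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in
$\Sp(2n,\zz)$ for which ${}^tac$ and ${}^tbd$ have even diagonal. It acts by
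$\gamma(z,\tau)=({}^t(c\tau+d)^{-1}z,\gamma\tau)$. For $u,v$ in $\zz^n$ and
$\gamma$ in $\Gamma_{1,2}$ one has
\begin{equation} \label{transf}
\begin{split}
\theta(z+\tau u+v,\tau)&=e^{-\pi\ii\,{}^tu\tau u-2\pi\ii\,{}^tuz}\,
\theta(z,\tau) \, , \\
\theta(\gamma(z,\tau))&=J(\gamma,\tau)\,
e^{\pi\ii\,{}^tz(c\tau+d)^{-1}cz}\,\theta(z,\tau) \, .
\end{split}
\end{equation}
Here $J(\gamma,\tau)$ is $\det(c\tau+d)^{1/2}$ times an eighth root of unity,
and $J^2=\det(c\tau+d)$ on the principal congruence subgroup $\Gamma(4)$
(cf. \cite{igusa}). Subscripts $i,j$ on $\theta$ and $\log\theta$ denote
derivatives with respect to $z_i,z_j$. De Jong's function is
\[ \eta={}^t(\theta_i)(\theta_{ij})^c(\theta_j)
=-\det\begin{pmatrix}0&{}^t(\theta_j)\\(\theta_i)&(\theta_{ij})\end{pmatrix}
\, , \]
where ${}^c$ stands for the cofactor matrix.

\begin{definition}
Let $\Gamma\subset\Gamma_{1,2}$ have finite index and let $r\geq1$ and $w$ be
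integers. A \emph{Jacobi form of order $r$ and weight $r/2+w$} for $\Gamma$ is
a holomorphic function $\phi$ on $\cc^n\times\hh_n$ such that $\phi/\theta^r$
is periodic for $\zz^n+\tau\zz^n$ and is multiplied by $\det(c\tau+d)^w$ under
each $\gamma$ in $\Gamma$.
\end{definition}

The main theorem of \cite{dj} says that on $\theta^{-1}(0)$ the function $\eta$
has the automorphy factors of a Jacobi form with $r=n+1$ and $w=2$. Our main
result is the following.

\begin{thm} \label{main}
If $n\leq 8$, there is a Jacobi form of order $n+1$ and weight $(n+5)/2$ for
$\Gamma_{1,2}$ whose restriction to $\theta^{-1}(0)$ is $\eta$. If $n\geq 9$,
there is no such Jacobi form, not even for a subgroup of finite index.
\end{thm}

\begin{example} \label{genusone}
For $n=1$ one can take
\[ \phi=\theta^2\,\wp\Big(z-\frac{1+\tau}{2}\Big)
=\theta_1^2-\theta\theta_{11}-\frac{\pi^2}{3}E_2\,\theta^2 \, . \]
This settles the case $n=1$, and \emph{from now on we assume that $n\geq2$}.
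\end{example}

The proof in \cite{dj} is formal: it uses nothing about $\theta$ except the
shape of (\ref{transf}). We can describe all polynomials to which such a proof
applies. Let $R$ be the polynomial ring over $\cc$ in variables $x_\nu$ indexed
by $\nu\in\zz_{\geq0}^n$. For $P$ in $R$ and a power series $f$ in
$z_1,\ldots,z_n$, let $P[f]$ be the value of $P$ at $x_\nu=\partial^\nu f(0)$.
Let $P(\theta)$ be the function obtained by putting
$x_\nu=\partial_z^\nu\theta$.

\begin{definition}
A homogeneous $P\in R$ of degree $r\geq1$ is a \emph{formal theta function} of
order $r$ and weight $r/2+w$ if
\begin{equation} \label{formal}
P[e^Q\cdot(f\circ g)]=e^{rQ(0)}\det(g)^w\,P[f]
\end{equation}
for all $f$, all $g$ in $\GL_n(\cc)$ and all polynomials $Q$ of degree at most
$2$. It is a \emph{formal theta function on the divisor} if (\ref{formal})
holds whenever $f(0)=0$.
\end{definition}

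In the first case (\ref{transf}) shows that $P(\theta)$ is a Jacobi form for
$\Gamma_{1,2}$. In the second case $P(\theta)$ transforms as one along
$\theta^{-1}(0)$. The polynomial defining $\eta$, which we again call $\eta$,
is of the second kind.

\begin{thm} \label{second}
Let $P$ be a formal theta function on the divisor, of order $r$, and not
divisible by $x_0$. Then exactly one of the following holds.
\begin{enumerate}
\item Modulo $x_0$, the polynomial $P$ is a constant multiple of $\eta$.
\item We have $r\geq 2n+1$, and $P$ is congruent modulo $x_0$ to a formal theta
function. In particular $P(\theta)$ extends from $\theta^{-1}(0)$ to a Jacobi
form for $\Gamma_{1,2}$.
\end{enumerate}
The order $2n+1$ occurs for every $n$.
\end{thm}

Thus $\eta^2,\eta^3,\ldots$ extend in every dimension. The theorem makes no
claim about polynomials whose transformation law depends on special
differential equations satisfied by $\theta$. We prove Theorem \ref{main} in
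Section \ref{proof} and Theorem \ref{second} in Section \ref{higher}.

\section{Properties} \label{properties}

We first extend $\eta$ in a way that is not holomorphic in $\tau$, and then
compute the non-holomorphic part. Put
\begin{equation} \label{defH}
H=\theta^{n+1}\det\big((\log\theta)_{ij}+\pi Y^{-1}\big)
=\det\begin{pmatrix}\theta&{}^t(\theta_j)\\
(\theta_i)&(\theta_{ij})+\pi\theta Y^{-1}\end{pmatrix} \, ,
\end{equation}
and let $H_0=\theta\det(\theta_{ij})-\eta$ be the same expression without the
term involving $Y^{-1}$. Both are theta functions of order $n+1$ in $z$.

\begin{prop} \label{Hmodular}
The function $-H$ restricts to $\eta$ on $\theta^{-1}(0)$. On all of
$\cc^n\times\hh_n$ it transforms as a Jacobi form of order $n+1$ and weight
$(n+5)/2$ for $\Gamma_{1,2}$.
\end{prop}
\begin{proof}
The first statement is clear from (\ref{defH}). Write $M=((\log\theta)_{ij})$
and $K=c\tau+d$. By (\ref{transf}) the matrix $M$ is periodic, and $\gamma$
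replaces it by $K(M+2\pi\ii K^{-1}c)\,{}^tK$. It replaces $Y^{-1}$ by
$K(Y^{-1}-2\ii K^{-1}c)\,{}^tK$. Hence $\det(M+\pi Y^{-1})$ is multiplied by
$\det(K)^2$.
\end{proof}

In particular this recovers the theorem of \cite{dj}. To go further we need
some differential operators. Throughout we put
\[ k=(n-1)/2 \, . \]
For a function or differential form $f$ on $\hh_n$, an element $\gamma$ of
$\Sp(2n,\rr)$ with a chosen square root of $\det(c\tau+d)$, and $l$ in
$\frac12\zz$, write $f|_l\gamma=\det(c\tau+d)^{-l}\gamma^*f$. We call $f$
\emph{modular of weight $l$} if $\gamma^*f=J^{2l}f$ for all $\gamma$ in some
subgroup of finite index of $\Gamma(4)$. Holomorphy is not required.

Let $\partial_\tau$ be the matrix with entries
$\frac12(1+\delta_{ij})\,\partial/\partial\tau_{ij}$ and let
$D=\det\partial_\tau$. Define operators $D_l$ by
$\det(\partial_\tau+t(2\ii Y)^{-1})=\sum_l t^lD_l$, where the entries of
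$Y^{-1}$ are written to the left of all derivatives. The following identities
for smooth $f$ are classical (cf. \cite{maass}, \S19 and \cite{freitag},
III.6):
\begin{gather}
D(f|_k\gamma)=(Df)|_{k+2}\gamma \, , \label{bol} \\
D\big((\det Y)^sf\big)=(\det Y)^s\sum_{l=0}^n
s\big(s+\tfrac12\big)\cdots\big(s+\tfrac{l-1}2\big)D_lf \, . \label{cayley}
\end{gather}
The first says that the Maass operator in weight $k$ is $D$. The second is
Cayley's identity for symmetric matrices combined with the Leibniz rule.

Let $\omega=\db\log\det Y$, and let $D$ act on $(0,1)$-forms through the
coefficients of the $d\overline{\tau}_{ij}$. We put
\[ D'f=D(f\log\det Y)-(Df)\log\det Y \, , \qquad
\alpha(f)=D(f\omega)-(Df)\,\omega \, . \]
Differentiating (\ref{cayley}) at $s=0$ gives
\begin{equation} \label{Dprime}
D'=\sum_{l=1}^n\frac{(l-1)!}{2^{l-1}}\,D_l \, .
\end{equation}
We give $\hh_n$ its invariant metric. For functions and forms of weight $k+2$
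we use the pointwise norm $\|\cdot\|=(\det Y)^{(k+2)/2}|\cdot|$, and we let
$\db^*$ be the corresponding formal adjoint of $\db$.

\begin{lem} \label{alpha}
The operator $\alpha$ has the following properties.
\begin{enumerate}
\item If $f$ is holomorphic, then $\alpha(f)=\db D'f$.
\item $\alpha(f|_k\gamma)=\alpha(f)|_{k+2}\gamma$ for all $\gamma$ in
$\Sp(2n,\rr)$.
\item For $u=(\det Y)^s|_k\gamma$ one has $\db Du=s(1-s)\alpha(u)$.
\item If $Df=0$, then $\db^*\alpha(f)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (1) holds because $D$ commutes with $\db$. The operator $D$ also
commutes with multiplication by antiholomorphic functions, so (\ref{bol}) is
valid for $(0,1)$-forms. As $\gamma^*\omega-\omega$ has antiholomorphic
coefficients, (2) follows.

For (3) we may now take $\gamma=1$. From $\db u=su\omega$ we get
$\db Du=sD(u\omega)$. By (\ref{cayley}), $Du$ is a constant multiple of
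$(\det Y)^{s-1}$, so also $\db Du=(s-1)(Du)\omega$. Add $1-s$ times the first
equation to $s$ times the second.

For (4), note that $\db^*\alpha$ is a differential operator that involves no
derivatives in $\overline{\tau}$ and intertwines $|_k$ with $|_{k+2}$. Any
non-zero operator of this kind has the same order at all points. Its principal
symbol at $\tau=\ii1_n$ is a polynomial $p$ on symmetric matrices, and the
stabiliser of this point gives $p(gT\,{}^tg)=\det(g)^2p(T)$ for all unitary
$g$, hence for all $g$ in $\GL_n(\cc)$. So the order is $n$ and $p$ is a
multiple of the determinant. Subtracting a multiple of $D$ lowers the order,
and therefore gives zero. Thus $\db^*\alpha$ is a constant multiple of $D$.
\end{proof}

For $\mu$ in $\zz^n$ put
\[ \vartheta_\mu(z,\tau)=\sum_{m\equiv\mu\bmod n}
e^{\pi\ii\,{}^tm\tau m/n+2\pi\ii\,{}^tmz} \, , \qquad
f_\mu(\tau)=\sum_{m_1+\cdots+m_n=\mu}e^{\pi\ii\tr(T\tau)} \, , \]
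where the $m_a$ lie in $\zz^n$ and $T=\sum_a m_a{}^tm_a-\mu\,{}^t\mu/n$. Both
functions depend only on $\mu$ modulo $n$, and sums over $\mu$ will run through
$\zz^n/n\zz^n$. Multiplying out gives $\theta^n=\sum_\mu f_\mu\vartheta_\mu$.
For each $\tau$ the $\vartheta_\mu$ form a basis of the theta functions of
order $n$. Under $\Gamma_{1,2}$ the vector $(\vartheta_\mu)$ is multiplied by
$J\,e^{\pi\ii n\,{}^tz(c\tau+d)^{-1}cz}$ times a representation with finite
image (cf. \cite{igusa}).

\begin{prop} \label{key}
With $C_n=(4\pi\ii)^n/(2\,(n-1)!)$ we have
\[ H=H_0+C_n\,\theta\sum_\mu(D'f_\mu)\,\vartheta_\mu \, . \]
\end{prop}
\begin{proof}
Let $v_m$ be the column vector $(1,2\pi\ii m)$ of length $n+1$. Put
$S_m=v_m{}^tv_m$, $S=\sum_mq_mS_m$ and $U=\mathrm{diag}(0,\pi Y^{-1})$. For a
matrix $X$ let $e_l(X)$ be the coefficient of $t^l$ in $\det(X+tU)$. Then
\[ H=\det(S+\theta U)=H_0+\sum_{l=1}^n\theta^le_l(S) \, . \]
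Fix $l$ with $1\leq l\leq n$ and put $p=n+1-l$. The polynomial $e_l$ is a
linear combination of minors of size $p$. By the Cauchy--Binet formula, its
value on a sum of matrices of rank one is the sum of its values on all partial
sums with $p$ terms. Applying this to $S_{m_1}+\cdots+S_{m_n}$ and to $S$, we
find
\begin{equation} \label{binet}
\sum_{m_1,\ldots,m_n}q_{m_1}\cdots q_{m_n}\,e_l(S_{m_1}+\cdots+S_{m_n})
=\binom np\theta^{n-p}\,p!\,e_l(S)=\frac{n!}{(l-1)!}\,\theta^{l-1}e_l(S) \, .
\end{equation}
The upper left entry of $S_{m_1}+\cdots+S_{m_n}+tU$ is $n$. Clearing the first
column shows that its determinant is
\[ n\det(-4\pi^2T+t\pi Y^{-1})
=n(4\pi\ii)^n\det\big(\pi\ii T+\tfrac t2(2\ii Y)^{-1}\big) \, . \]
Since $\partial_\tau$ multiplies $e^{\pi\ii\tr(T\tau)}$ by $\pi\ii T$, the left
hand side of (\ref{binet}) equals
$n(4\pi\ii)^n2^{-l}\sum_\mu(D_lf_\mu)\vartheta_\mu$. Hence
\[ \theta^{l-1}e_l(S)=C_n\,\frac{(l-1)!}{2^{l-1}}
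\sum_\mu(D_lf_\mu)\vartheta_\mu \, , \]
and we conclude by (\ref{Dprime}).
\end{proof}

\section{Interpretation} \label{interpretation}

For a single abelian variety $A$ there is no obstruction to extending $\eta$,
since $H^1(A,O_A(n\Theta))=0$. The obstruction lives on the moduli space, and
Proposition \ref{key} identifies it with the Dolbeault classes of the forms
$\alpha(f_\mu)$. Let us say that $\alpha(f)$ is \emph{exact} if
$\alpha(f)=\db G$ for a smooth function $G$ that is modular of weight $k+2$.

\begin{prop} \label{criterion}
The following are equivalent:
\begin{enumerate}
\item $\eta$ extends to a Jacobi form of order $n+1$ and weight $(n+5)/2$ for
$\Gamma_{1,2}$;
\item it extends to such a form for some subgroup of finite index;
\item $\alpha(f_\mu)$ is exact for every $\mu$.
\end{enumerate}
\end{prop}
\begin{proof}
The translates of an extension under $\Gamma_{1,2}$ are again extensions, by
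Proposition \ref{Hmodular}. Taking their mean shows that (2) implies (1), and
the converse is trivial.

Suppose that $\alpha(f_\mu)=\db G_\mu$ with $G_\mu$ modular of weight $k+2$.
By Proposition \ref{key} we may define
\begin{equation} \label{phi}
\phi=-H+C_n\theta\sum_\mu G_\mu\vartheta_\mu
=-H_0+C_n\theta\sum_\mu(G_\mu-D'f_\mu)\vartheta_\mu \, .
\end{equation}
The first expression has the required transformation law for a subgroup of
finite index. The second is holomorphic by Lemma \ref{alpha}(1), and it
restricts to $\eta$.

Conversely let $\phi$ be as in (2). As the theta divisor is reduced,
$(\phi+H_0)/\theta$ is holomorphic. It has order $n$, so it equals
$C_n\sum g_\mu\vartheta_\mu$ with $g_\mu$ holomorphic on $\hh_n$. Then
(\ref{phi}) holds with $G_\mu=g_\mu+D'f_\mu$. The transformation law of
$\phi+H$ and the linear independence of the $\vartheta_\mu$ show that $G_\mu$
is modular of weight $k+2$, and we have $\db G_\mu=\alpha(f_\mu)$.
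\end{proof}

Before proving our theorems we note what they mean for the Gauss map. Let
$\Gamma\subset\Gamma_{1,2}$ be torsion free of finite index, let
$\pi:\mathcal{U}\to\Gamma\backslash\hh_n$ be the universal abelian variety, and
let $\Theta\subset\mathcal{U}$ be the divisor of $\theta$. Let $\mathcal{R}$ be
the divisor of $\eta$ on $\Theta$. On the smooth loci of the fibres it is the
ramification locus of the Gauss map (\cite{dj}, Theorem 3.1).

\begin{cor}
Let $n\geq3$. The divisor $\mathcal{R}$ is the restriction to $\Theta$ of an
effective divisor on $\mathcal{U}$ if and only if $n\leq8$. For $l\geq2$ the
divisor $l\mathcal{R}$ is always such a restriction.
\end{cor}
\begin{proof}
The existence statements follow from Theorem \ref{main} and from Theorem
\ref{second} applied to $\eta^l$. Suppose that $\mathcal{D}$ restricts to
$\mathcal{R}$. Put $\mathcal{L}=O(\Theta)^{\otimes n+1}\otimes
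\pi^*\lambda^{\otimes2}$, with $\lambda$ the Hodge line bundle. Then
$\mathcal{M}=O(\mathcal{D})\otimes\mathcal{L}^{-1}$ is trivial on $\Theta$. A
general theta divisor is smooth, so by the Lefschetz theorem $\mathcal{M}$ is
trivial on a general fibre of $\pi$. By the seesaw principle it is a pullback
from the base, and since $\pi_*O_\Theta=O$ it is trivial. So $\mathcal{D}$ is
the divisor of a section of $\mathcal{L}$, that is, of a Jacobi form. On
$\Theta$ this form is $\eta$ times a unit, and the unit comes from the base.
Dividing by it we obtain an extension of $\eta$, whence $n\leq8$.
\end{proof}

\section{Proof of the main theorem} \label{proof}

We split $f_\mu$ into its mean over a genus and a remainder. We show that
$\alpha$ of the mean is exact, that $\alpha$ of the remainder is exact only if
the remainder is zero, and that all remainders vanish exactly when $n\leq8$.

Let $e=(1,\ldots,1)$ in the euclidean space $\qq^n$ and let $V=e^\perp$, so
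that $V\cap\zz^n=\mathsf{A}_{n-1}$. Let $\af$ be the ring of finite adeles. A
locally constant function $\varphi$ of compact support on $V(\af)^n$ gives a
theta series
\[ f_\varphi(\tau)=\sum_{x\in V^n}\varphi(x)\,e^{\pi\ii\tr((x,x)\tau)} \, , \]
where $(x,x)$ is the Gram matrix of $x$. It is modular of weight $k$, and
$Df_\varphi=0$ because $\dim V<n$. For $\gamma$ in $\Sp(2n,\zz)$ we have
$f_\varphi|_k\gamma=f_{\varphi'}$, where $\varphi\mapsto\varphi'$ is given by
the Weil representation and commutes with the orthogonal group $O(V)(\af)$.

Let $h$ in $O(V)(\af)$ act trivially on $e$, and let $L=h\zz^n$ be the
resulting lattice in $\qq^n$. Put
\[ f_\mu^L(\tau)=\sum_{x\in L^n,\ (x_i,e)=\mu_i}
e^{\pi\ii\tr\left(((x,x)-\mu\,{}^t\mu/n)\tau\right)} \, . \]
Taking for the $x_i$ the rows of the matrix with columns $m_a$, we see that
$f_\mu=f_\mu^{\zz^n}$. Projecting the $x_i$ to $V$, we see that
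$f_\mu^L=f_{h\varphi_\mu}$, where $\varphi_\mu$ is the characteristic function
of the closure of a coset of $\mathsf{A}_{n-1}^n$. Let $f_\mu^\gen$ be the mean
of $f_\mu^L$ over $O(V)(\qq)\backslash O(V)(\af)$. It is a finite convex
combination in which every $f_\mu^L$ has positive weight. Since $h$ fixes
$x=0$, the constant Fourier coefficient of $f_\mu^L|_k\gamma$ does not depend
on $L$. Hence
\begin{equation} \label{constant}
(f_\mu-f_\mu^\gen)|_k\gamma\quad\text{has constant term zero for all $\gamma$
in $\Sp(2n,\zz)$.}
\end{equation}

Let $a_\mu(\gamma)$ be the constant term of $f_\mu|_k\gamma^{-1}$, where
$|_k\gamma^{-1}$ means the inverse of $|_k\gamma$. Let $\Gamma_\infty$ be the
subgroup of $\Sp(2n,\zz)$ given by $c=0$. The Eisenstein series
\[ E_\mu(\tau,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Sp(2n,\zz)}
a_\mu(\gamma)\,(\det Y)^s|_k\gamma \]
converges for large $\mathrm{Re}\,s$. It continues meromorphically in $s$ as a
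smooth function of $\tau$, and it is modular of weight $k$ for the same group
as $f_\mu$. We use the Siegel--Weil formula for anisotropic spaces outside the
range of convergence. It is due to Kudla and Rallis \cite{kr} for spaces of
even dimension; see \cite{yam} and \cite{gqt}, \S7 for arbitrary dimension. For
the space $V$, the function $\varphi_\mu$ and the gaussian at the real place it
reads as follows.

\begin{thm}[Siegel--Weil formula] \label{sw}
The series $E_\mu(\tau,s)$ is holomorphic at $s=0$, and
$E_\mu(\tau,0)=\kappa f_\mu^\gen(\tau)$ for a non-zero constant $\kappa$
independent of $\mu$.
\end{thm}

The complex parameter of the cited papers is our $2s-1$, so that $s=0$ is their
point $(\dim V-n-1)/2=-1$.

\begin{lem} \label{exact}
The form $\alpha(f_\mu^\gen)$ is exact.
\end{lem}
\begin{proof}
Lemma \ref{alpha}(3) gives $\db DE_\mu=s(1-s)\alpha(E_\mu)$ for large
$\mathrm{Re}\,s$, and hence for all $s$. Compare the coefficients of $s$ in the
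Taylor expansions at $0$. By Theorem \ref{sw} we obtain
$\db G_\mu=\alpha(f_\mu^\gen)$ for
\begin{equation} \label{G}
G_\mu=\frac1\kappa\,D\,\frac{\partial E_\mu}{\partial s}(\tau,0) \, .
\end{equation}
This function is modular of weight $k+2$ by (\ref{bol}).
\end{proof}

The next lemma uses Gaffney's cut-off argument on complete manifolds
\cite{gaf}.

\begin{lem} \label{notexact}
Put $f=f_\mu-f_\mu^\gen$. If $\alpha(f)$ is exact, then $f=0$.
\end{lem}
\begin{proof}
Write $\alpha(f)=\db G$. Choose a torsion free group $\Gamma$ for which $f$ and
$G$ are both modular, and put $X=\Gamma\backslash\hh_n$. We first claim that
\begin{equation} \label{integrable}
\int_X\|G\|\cdot\|\alpha(f)\|<\infty \, .
\end{equation}
Finitely many translates $\gamma\mathcal{F}$ of Siegel's fundamental domain
cover $X$. Replacing $f$ and $G$ by $f|_k\gamma$ and $G|_{k+2}\gamma$, as Lemma
\ref{alpha}(2) allows, we need only estimate the integral over $\mathcal{F}$.
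On $\mathcal{F}$ the real part of $\tau$ is bounded, and the entries $y_{ij}$
of $Y$, with $y_i=y_{ii}$, satisfy
\[ \tfrac12\sqrt3\leq y_1\leq\cdots\leq y_n \, , \quad
|y_{ij}|\leq\tfrac12y_i\ \ (i<j) \, , \quad
Y\geq\epsilon\,\mathrm{diag}(y_1,\ldots,y_n) \]
for some $\epsilon>0$.

The function $G-D'f$ is holomorphic. It is invariant under
$\tau\mapsto\tau+b$ and $\tau\mapsto{}^tu\tau u$, for $b$ and $u$ in subgroups
of finite index of the integral symmetric matrices and of $\mathrm{SL}_n(\zz)$.
These are the only invariances needed for Koecher's principle
(cf. \cite{freitag}, I.3), so $G-D'f$ is bounded on $\mathcal{F}$. By
(\ref{Dprime}) the same holds for $D'f$. Therefore $\|G\|\ll(\det Y)^{k/2+1}$.

For $T\geq0$ we have, uniformly in $T$ and $\tau$,
\[ \|\alpha(e^{\pi\ii\tr(T\tau)})\|\ll
(\det Y)^{k/2}\,(1+\tr TY)^{n-1}\,e^{-\pi\tr TY} \, . \]
Indeed, this is clear at $\tau=\ii1_n$ because $\alpha$ has order at most
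$n-1$. It follows in general from Lemma \ref{alpha}(2), applied to the map
$\tau'\mapsto Y^{1/2}\tau'Y^{1/2}+\mathrm{Re}\,\tau$. Now $f$ is a theta
series, and by (\ref{constant}) it has no term with $T=0$. Summing, we get
$\|\alpha(f)\|\ll(\det Y)^{k/2}e^{-\delta y_1}$ on $\mathcal{F}$ for some
$\delta>0$.

The invariant measure has density $(\det Y)^{-n-1}$, and $k+1=(n+1)/2$. After
integrating out the real part and the $y_{ij}$ with $i<j$, we are left with
\[ \int e^{-\delta y_1}\prod_{i=1}^ny_i^{(n+1)/2-i}\,\frac{dy_i}{y_i}
=\int_{\sqrt3/2}^\infty e^{-\delta y_1}\frac{dy_1}{y_1}\cdot
\prod_{i=1}^{n-1}\int_1^\infty t_i^{-i(n-i)/2}\,\frac{dt_i}{t_i} \, , \]
where $t_i=y_{i+1}/y_i$. This is finite, which proves (\ref{integrable}).

As $X$ is complete, there are smooth functions $\chi_l:X\to[0,1]$ of compact
support with $\chi_l\to1$ pointwise and $|d\chi_l|\leq1/l$. Lemma
\ref{alpha}(4) gives $\db^*\alpha(f)=0$, so
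\[ 0=\int_X\langle\db(\chi_lG),\alpha(f)\rangle
=\int_X\chi_l\|\alpha(f)\|^2+\int_X\langle G\,\db\chi_l,\alpha(f)\rangle \, . \]
The last integral tends to zero by (\ref{integrable}). Thus $\alpha(f)=0$,
which means that $D'f$ is holomorphic. By (\ref{Dprime}), $D'f$ is a polynomial
in the entries of $Y^{-1}$ with holomorphic coefficients, and its part of
degree $n$ is a non-zero constant times $f\det Y^{-1}$. The entries of $Y^{-1}$
on and above the diagonal are algebraically independent over the holomorphic
functions, so $f=0$.
\end{proof}

\begin{lem} \label{lattices}
We have $f_\mu=f_\mu^\gen$ for all $\mu$ if and only if $n\leq8$.
\end{lem}
\begin{proof}
Each $L=h\zz^n$ is odd and unimodular, and $e$ is a characteristic vector of
$L$, because these are local properties. If $n\leq8$, then $L$ is isometric to
$\zz^n$ \cite{kneser}. A characteristic vector of $\zz^n$ has odd coordinates,
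so if its norm is $n$ they are all $\pm1$. Hence $(L,e)\cong(\zz^n,e)$ and
$f_\mu^L=f_\mu$.

Now let $n\geq9$. Let $v$ be a primitive characteristic vector of norm $n$ in a
positive definite unimodular lattice of rank $n$. Its orthogonal complement $M$
is even. The discriminant group of $M$ is cyclic of order $n$, generated by the
projection of any lattice vector $x$ with $(x,v)=1$. This projection has norm
$(x,x)-1/n\equiv1-1/n\bmod2$. Signature and discriminant form determine the
genus of an even lattice (\cite{nik}, Corollary 1.9.4), so $M$ is in the genus
of $\mathsf{A}_{n-1}$. Thus $M\cong L\cap V$ for some $L$, and $f_0^L$ is the
theta series of $M$ of degree $n$.

Apply this to $v=(2\rho,1,\ldots,1)$ in $\mathsf{E}_8\oplus\zz^{n-8}$, where
$\rho$ is a root of $\mathsf{E}_8$. Then $M$ contains $\mathsf{E}_7$. The
lattice $\mathsf{A}_{n-1}$ does not, since all its irreducible root subsystems
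are of type $\mathsf{A}$. So a Gram matrix of $\mathsf{E}_7$, bordered by
zeroes, has a positive coefficient in $f_0^\gen$ and coefficient zero in $f_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{exact} and \ref{notexact}, the form $\alpha(f_\mu)$ is exact if
and only if $f_\mu=f_\mu^\gen$. By Lemma \ref{lattices} this happens for all
$\mu$ if and only if $n\leq8$. Now apply Proposition \ref{criterion}.
\end{proof}

\section{Higher derivatives} \label{higher}

Here we prove Theorem \ref{second}. We translate it into a question on
pluriharmonic polynomials, as is customary for differential operators on
modular forms \cite{kv} \cite{ibu} \cite{gims}. What we need is the vanishing
of part of a Koszul homology group. Such groups were studied in general by Sam,
Snowden and Weyman \cite{ssw}; for our part a direct positivity argument of
Bochner type suffices.

Let $\mathcal{P}_{m,n}$ be the ring of polynomials in an $m$-by-$n$ matrix
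$\mathsf{x}=(\mathsf{x}_{ai})$. Write
$\partial_{ai}=\partial/\partial\mathsf{x}_{ai}$ and put
\[ \xi_i=\sum_a\partial_{ai} \, , \quad
\xi_{ij}=\sum_a\partial_{ai}\partial_{aj} \, , \quad
\sigma_{ij}=\sum_a\mathsf{x}_{ai}\mathsf{x}_{aj} \, , \quad
\Omega=\sum_{i,j}\sigma_{ij}\xi_{ij} \, . \]
By Cauchy's formula $\mathcal{P}_{m,n}$ is a direct sum of spaces
$\mathcal{P}_{m,n}^\lambda$ indexed by partitions $\lambda$, where
$\mathcal{P}_{m,n}^\lambda$ is the isotypic component of highest weight
$\lambda$ both for $\GL_m$ and for $\GL_n$.

\begin{lem} \label{casimir}
The operator $\Omega$ preserves $\mathcal{P}_{m,n}^\lambda$ and its eigenvalues
are non-negative. If $\lambda$ is a partition of $N$ with parts at most $w$,
its eigenvalues on $\mathcal{P}_{m,n}^\lambda$ are at least $(w-1)(2N-mw)$.
\end{lem}
\begin{proof}
In the Fischer inner product $\xi_{ij}$ is adjoint to multiplication by
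$\sigma_{ij}$, so $\Omega\geq0$. In terms of the generators
$e_{ab}=\sum_i\mathsf{x}_{ai}\partial_{bi}$ of $\mathfrak{gl}_m$ we have
$\Omega=\sum_{a,b}e_{ab}^2-\sum_ae_{aa}$. So $\Omega$ preserves each
$\GL_m$-submodule. Moreover this element of the enveloping algebra has
non-negative eigenvalues on every irreducible polynomial representation, since
all of these occur in $\mathcal{P}_{m,m}$.

On an irreducible module of highest weight $\lambda$, the operators
$e'_{ab}=w\delta_{ab}-e_{ba}$ define the representation of highest weight
$(w-\lambda_m,\ldots,w-\lambda_1)$. This one is again polynomial. Hence
\[ \sum_{a,b}(e'_{ab})^2-\sum_ae'_{aa}
=(mw^2-2wN+\Omega+N)-(mw-N)=\Omega-(w-1)(2N-mw) \]
has non-negative eigenvalues.
\end{proof}

We say that $u\in\mathcal{P}_{m,n}$ has \emph{type $w$} if
$u(\mathsf{x}g)=\det(g)^wu(\mathsf{x})$ for all $g$ in $\GL_n$. The symmetric
matrix $\beta=(\xi_{ij}u)$ then satisfies
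\begin{equation} \label{closed}
\beta(\mathsf{x}g)=\det(g)^w\,g^{-1}\beta(\mathsf{x})\,{}^tg^{-1} \, , \qquad
\xi_{ij}\beta_{i'j'}=\xi_{i'j'}\beta_{ij} \, .
\end{equation}

\begin{lem} \label{koszul}
If $w\geq3$, every symmetric matrix $\beta$ over $\mathcal{P}_{m,n}$ satisfying
\textup{(\ref{closed})} equals $(\xi_{ij}u)$ for some $u$ of type $w$.
\end{lem}
\begin{proof}
The polynomial $u_\beta=\sum\sigma_{ij}\beta_{ij}$ has type $w$. So
$\beta\mapsto(\xi_{ij}u_\beta)$ is an endomorphism of the finite dimensional
space of solutions of (\ref{closed}), and it suffices to show that it is
injective. Put $F_{lj}=\sum_a\mathsf{x}_{al}\partial_{aj}$. The Leibniz rule and
the second equation of (\ref{closed}) give
\[ \xi_{ij}u_\beta=\Omega\beta_{ij}+2\sum_lF_{lj}\beta_{il}
+2\sum_lF_{li}\beta_{jl}+2m\beta_{ij} \, . \]
Differentiating the first equation at $g=1$ gives
$F_{lj}\beta_{il}=w\delta_{lj}\beta_{il}-\delta_{il}\beta_{jl}-\beta_{ij}$,
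whose sum over $l$ is $(w-1-n)\beta_{ij}$. With $t=2n-m$ we obtain
\[ \xi_{ij}u_\beta=\big(\Omega+4(w-1)-2t\big)\beta_{ij} \, . \]
If $t\leq0$, the operator on the right has positive eigenvalues because
$\Omega\geq0$. Let $t>0$. By (\ref{closed}) the $\beta_{ij}$ lie in
$\mathcal{P}_{m,n}^\lambda$ for the partition $\lambda=(w,\ldots,w,w-2)$ of
$nw-2$. By Lemma \ref{casimir} the eigenvalues there are at least
\[ (w-1)(wt-4)+4(w-1)-2t=t(w-2)(w+1)>0 \, . \qedhere \]
\end{proof}

The last bound vanishes for $w=2$, which is the case of $\eta$.

\begin{proof}[Proof of Theorem \ref{second}]
Let $P$ have weight $r/2+w$. We may drop all monomials containing $x_0$. Then
(\ref{formal}) with $Q=0$ holds for all $f$, and $w\geq1$. By the first
fundamental theorem of invariant theory, $P$ is a linear combination of complete
contractions of the symmetric tensors $(x_\nu)_{|\nu|=l}$, $l\geq1$, with $w$
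alternating tensors of rank $n$. In a non-zero contraction each symmetric tensor
shares at most one index with each alternating one, and each alternating tensor
meets at most one copy of the gradient. This excludes $w=1$. For $w=2$ it leaves
$\eta$, of degree $n+1$, and the hessian determinant, of degree $n$. The latter
violates (\ref{formal}) for $f=z_1+z_2^2+\cdots+z_n^2$ and $Q=z_1$. So $w=2$
gives case (1).

Let $w\geq3$. We identify the part of $R$ of degree $r$ with the polynomials $p$
in $\mathcal{P}_{r,n}$ that are symmetric in the rows, by the rule
\[ P[f]=p(\partial_{z^{(1)}},\ldots,\partial_{z^{(r)}})\,
f(z^{(1)})\cdots f(z^{(r)})\big|_{z^{(1)}=\cdots=z^{(r)}=0} \, . \]
Then $\xi_i$ and $\xi_{ij}$ become the derivations of $R$ induced by
multiplying $f$ by $e^{\epsilon z_i}$ and $e^{\epsilon z_iz_j}$. They commute
and they kill $x_0$. The formal theta functions are the elements of some type
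$w$ that are killed by all of them. Our $P$ has type $w$, which forces
$r\geq n\geq2$. By hypothesis
\[ \xi_IP=x_0\beta_I \, , \]
where $I$ is a single or a double index and $\beta_I$ has degree $r-1$. It
follows that $\xi_I\beta_{I'}=\xi_{I'}\beta_I$, and that the $\beta_I$
transform under $\GL_n$ as the $\xi_IP$ do. We will find $u$ of type $w$ in
$\mathcal{P}_{r-1,n}$ with $\xi_Iu=\beta_I$ for all $I$. After averaging over
the permutations of the rows, $u$ lies in $R$, and $P-x_0u$ is then a formal
theta function.

An orthogonal change of the $r-1$ rows preserves the $\xi_{ij}$ and turns
$\xi_i$ into $\sqrt{r-1}\,\partial/\partial t_i$, where $(t_1,\ldots,t_n)$ is
the last row. By the Poincar\'e lemma there is a unique polynomial $u_0$ with
$\xi_iu_0=\beta_i$ that vanishes when this row is zero. By uniqueness it has
type $w$. The polynomials $\beta_{ij}-\xi_{ij}u_0$ are killed by the $\xi_l$, so
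they lie in $\mathcal{P}_{r-2,n}$, and they satisfy (\ref{closed}). Lemma
\ref{koszul} writes them as $\xi_{ij}u_1$, and $u=u_0+u_1$ is as required.

Next consider any non-zero formal theta function of order $r$ with $w\geq2$.
The same change of rows turns it into an element of
$\mathcal{P}_{r-1,n}^{(w,\ldots,w)}$ killed by $\Omega$. Lemma \ref{casimir}
gives $0\geq w(w-1)(2n-r+1)$, that is, $r\geq2n+1$. This establishes case (2),
and shows that the two cases exclude each other.

Finally let $r=2n+1$. Choose a complex $r$-by-$n$ matrix $Z$ of rank $n$ with
${}^tZZ=0$ and with all column sums zero. Let $p_1,\ldots,p_{r!}$ be the
polynomials obtained from $\det({}^tZ\mathsf{x})$ by permuting the rows of
$\mathsf{x}$. Each $p_l^w$ has type $w$ and is killed by all $\xi_I$. The power
sums of finitely many non-zero elements of a field of characteristic zero
cannot vanish for all large exponents. So $\sum_lp_l^w$ is a non-zero formal
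theta function for some $w\geq3$. It is not divisible by $x_0$, since the
quotient would be a formal theta function of order $2n$ with the same $w$.
\end{proof}

\section{Explicit formula} \label{explicit}

For $2\leq n\leq8$, equations (\ref{phi}) and (\ref{G}) express an extension of
$\eta$ through the derivative of an Eisenstein series. For $n=2$ one can use
Igusa's cusp forms $\chi_{10}$ and $\chi_{12}$ \cite{igusa2} instead, which
gives a proof of this case that is independent of Theorem \ref{sw}. With
$\Delta$ the elliptic discriminant, we normalise these forms by
\[ \chi_{10}=(2\pi\ii\tau_{12})^2\Delta(\tau_{11})\Delta(\tau_{22})
+O(\tau_{12}^4) \, , \qquad
\chi_{12}=12\,\Delta(\tau_{11})\Delta(\tau_{22})+O(\tau_{12}^2) \, . \]
The $f_\mu$ are now the four theta constants of the second order. As
$Df_\mu=0$, the function $D(f_\mu\log\chi_{10})$ does not depend on the branch
of the logarithm.

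\begin{thm}
For $n=2$ the function
\[ \phi=\eta-\theta\det(\theta_{ij})
-\frac{4\pi^2}5\,\theta\sum_\mu D(f_\mu\log\chi_{10})\,\vartheta_\mu
-\frac{2\pi^4}{15}\,\frac{\chi_{12}}{\chi_{10}}\,\theta^3 \]
is a Jacobi form of order $3$ and weight $7/2$ for $\Gamma_{1,2}$ extending
$\eta$.
\end{thm}
\begin{proof}
The span of the $f_\mu$ is stable under $\Sp(4,\zz)$. For $f$ in this span put
\[ g(f)=\frac1{10}D(f\log\chi_{10})
+\frac{\pi^2}{60}\,\frac{\chi_{12}}{\chi_{10}}\,f \, , \qquad
G(f)=g(f)+D'f \, . \]
The function $\ell=\log\det Y+\frac1{10}\log|\chi_{10}|^2$ is invariant, and
$G(f)=D(f\ell)+\frac{\pi^2}{60}f\chi_{12}/\chi_{10}$. By (\ref{bol}) we get
$G(f|_{1/2}\gamma)=G(f)|_{5/2}\gamma$ for all $\gamma$ in $\Sp(4,\zz)$. Hence
$\sum G(f_\mu)\vartheta_\mu$ transforms under $\Gamma_{1,2}$ like
$\theta^2=\sum f_\mu\vartheta_\mu$, with an extra factor $\det(c\tau+d)^2$.
Since $C_2=-8\pi^2$, our $\phi$ is (\ref{phi}) with $G_\mu=G(f_\mu)$, so it has
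the stated transformation law.

It remains to see that $g(f)$ has no poles. The zero locus of $\chi_{10}$ is
the orbit of $\tau_{12}=0$, so by equivariance it is enough to look along
$\tau_{12}=0$. Here
$D=\partial^2/\partial\tau_{11}\partial\tau_{22}
-\frac14\partial^2/\partial\tau_{12}^2$, and $f$ is even in $\tau_{12}$. The
first term of $g(f)$ is therefore $f/(20\tau_{12}^2)+O(1)$, while the second is
$-f/(20\tau_{12}^2)+O(1)$.
\end{proof}

\begin{example}
By contrast, $\eta^2$ extends without any auxiliary modular forms. For $n=2$,
writing $\psi=\log\theta$, an extension is
\[ \tfrac1{30}\,\theta^6\big(\psi_{1111}\psi_{2222}
-4\psi_{1112}\psi_{1222}+3\psi_{1122}^2\big) \, . \]
Indeed, the formal extension given by Theorem \ref{second} is $f^6$ times a
polynomial of type $4$ in the derivatives of $\log f$ of order at least $3$.
Counting indices as in Section \ref{higher} shows that this polynomial is a
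multiple of the quadratic invariant of the fourth derivatives. For
$f=z_2+z_1^2$ that invariant is $120/f^6$ and $\eta=2$, which fixes the
constant.
\end{example}

\end{document}
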